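\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\U}{\widehat{U}}
\newcommand{\X}{\widehat{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Algebraization of bundles via Noether normalization.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A point of the Uhlenbeck compactification involves a bundle which is only
given away from a subset of codimension two. When Artin's criterion
\cite{Ar} is applied to moduli of such objects, the following problem
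comes up, cf. \cite{Ba1}, \cite{Ba2}. Let $X$ be proper over a complete
local ring, with closed fiber $X_0$, and let $\F$ be a bundle on the formal
neighborhood of $X_0\setminus Z_0$, where $Z_0$ is closed. Is $\F$ the
completion of a bundle on an open subset of $X$?

For constant families with $S_2$ fiber, Baranovsky proved that this is so
when $Z_0$ has codimension $\geq 3$, as Drinfeld had conjectured. He also
proved it in codimension $2$, provided that the obstructions to lifting
sections are eventually supported in codimension $\geq 3$
\cite[Theorem 6]{Ba1}. His argument uses Grothendieck's finiteness theorem
for local cohomology and the spectral sequence of a filtered complex. In
codimension $2$ it needs two further spectral sequences, local cohomology
with a family of supports, the dualizing complex and local duality.

We give a short proof of the whole theorem which uses none of these. The
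obstructions lie in $H^1$ of a bundle on the closed fiber, and the
difficulty is to confine them to a finitely generated submodule. After a
Noether normalization the bundle becomes the kernel of a matrix of
polynomials. This reduces the question to the structure sheaf of an open
subset of affine space, where a regular sequence settles it in a few
lines. Codimensions $2$ and $3$ are treated at the same time. Apart from
basic commutative algebra, the only input is Grothendieck's existence
theorem, which already contains the case $Z_0=\emptyset$.

The proof works for flat families over any complete noetherian local ring,
and under a weaker hypothesis on the obstructions. The weaker hypothesis
turns out to be necessary as well as sufficient. The original one is not
necessary, contrary to Proposition 7(i) and Corollary 8 of \cite{Ba1}; see
Section 2.2. (All references to \cite{Ba1} are to the arXiv text.)

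The overall strategy, which is to prove that the formal direct image is
coherent and then apply the existence theorem, is Baranovsky's. The use of
graded modules in Steps 1 and 2 of Section 2.3 goes back to
\cite[$0_{\rm III}$.13.7]{EGA}, and versions without spectral sequences are
in \cite{St}; we claim no novelty for it. Those arguments take a
finiteness property of $H^1$ as a hypothesis, and our contribution is the
elementary proof of that property, Proposition \ref{finite}. It replaces
both the appeal to \cite[VIII.2.3]{SGA2} and Steps 5--7 of the proof in
\cite{Ba1}. For related work on formal direct images over a discrete
valuation ring, see \cite{HHK}.

Section 2 treats vector bundles. The main result is Theorem \ref{vector},
and the resulting criterion is Corollary \ref{conditions}. Section 3
deduces the statement for principal bundles, following \cite{Ba1}.

\section{Vector bundles.}

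\subsection{Setup}

Let $(A,\m)$ be a complete noetherian local ring with residue field $K$,
and put $\gr A=\bigoplus_{p\geq 0}\gr_p A$, where $\gr_pA=\m^p/\m^{p+1}$.
Let $X$ be proper and flat over $A$, put $X_p=X\otimes_A A/\m^{p+1}$, and
let $\X$ be the completion along $X_0$. We assume that $X_0$ is
equidimensional and $S_2$. Codimension is always measured in $X_0$. Fix a
closed subset $Z_0\subset X_0$ of codimension $\geq 2$, with ideal sheaf
$\I\subset\O_{X_0}$. Its complement defines open embeddings
$i_p:U_p\to X_p$ and $\widehat{i}:\U\to\X$.

In \cite{Ba1} one has $X=S\times_k\Spec A$, with $S$ proper, irreducible
and $S_2$ over a field $k$, and $Z_0$ comes from $S$. This is a special
case, since equidimensionality, codimension and the $S_2$ property are
preserved by extension of the ground field \cite[IV.4.2, IV.6.7]{EGA}.

Let $\F=\varprojlim F_p$ be a vector bundle on $\U$, where $F_p$ is its
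restriction to $U_p$.

\medskip\noindent
\textbf{Definition.} An \textit{algebraization} of $\F$ is a vector bundle
$F$ on an open subset $U\subset X$ with $U\cap X_0=U_0$, such that
$\widehat{F}\simeq\F$.

\medskip\noindent
We use the following two standard facts.
\begin{itemize}
\item[(E)] Completion is an equivalence between coherent sheaves on $X$
and coherent sheaves on $\X$ \cite[III.5.1.6]{EGA}.
\item[(H)] For a vector bundle on a noetherian $S_2$ scheme, restriction to
the complement of a closed subset of codimension $\geq 2$ is bijective on
$H^0$ and injective on $H^1$ \cite[III.3]{SGA2}.
\end{itemize}

Given a nonempty affine open subset $W=\Spec B$ of $X_0$, we write
$$
V=W\cap U_0,\qquad I=\Gamma(W,\I),\qquad M_p=H^0(V,F_p).
$$
By flatness there are exact sequences
\begin{equation}\label{short}
0\to F_0\otimes_K\gr_pA\to F_p\to F_{p-1}\to 0
\end{equation}
(with $F_{-1}=0$), and hence exact sequences
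\begin{equation}\label{long}
0\to M_0\otimes_K\gr_pA\to M_p\to M_{p-1}
\stackrel{\delta_p}{\longrightarrow}H^1(V,F_0)\otimes_K\gr_pA .
\end{equation}
Let $C_p$ be the cokernel of $(i_p)_*F_p\to(i_{p-1})_*F_{p-1}$. It is a
quasi-coherent $\O_{X_0}$-module supported on $Z_0$, and its module of
sections over $W$ is $\im\delta_p$.

Call an element of a module \textit{small} if its annihilator has height
$\geq 3$ or is the unit ideal. Thus a module is supported in codimension
$\geq 3$ exactly when all its elements are small.

\begin{lemma}\label{poly}
Let $P$ be a polynomial ring over $K$, and let $Y\subset\Spec P$ be open
with complement of codimension $\geq2$.
\begin{enumerate}
\item If $x,y$ is a regular sequence in $P$, the submodule of
$H^1(Y,\O)$ killed by $x$ and $y$ embeds in $P/(x,y)$.
\item The only small element of $H^1(Y,\O)$ is zero.
\end{enumerate}
\end{lemma}
\textit{Proof.} Put $\bar P=P/xP$ and $L=H^0(Y,\O/x\O)$. Since
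$H^0(Y,\O)=P$, the cohomology sequence of multiplication by $x$ shows that
$\bar P\subset L$ and that $L/\bar P$ is the kernel of $x$ on $H^1(Y,\O)$.
The submodule in (i) is therefore $\{s\in L: ys\in\bar P\}/\bar P$. As $y$
is injective on $\O/x\O$, and so on $L$, the map $s\mapsto ys$ embeds this
submodule in $\bar P/y\bar P$. For (ii), a nonzero small element would be
killed by a regular sequence $x,y,z$. This contradicts (i), because $z$ is
injective on $P/(x,y)$. $\square$

\begin{prop}\label{finite}
Let $N$ be a vector bundle on $V$ and let $e\geq 0$. The $B$-modules
$H^0(V,N)$ and
$$
T_e(N)=\{h\in H^1(V,N):\ \text{all elements of } I^eh \text{ are small}\}
$$
are finitely generated.
\end{prop}
\textit{Proof.} Choose a Noether normalization $P\subset B$, with finite
surjection $\pi:W\to\Spec P$. Since $W$ is equidimensional, images and
preimages under $\pi$ preserve the codimension of closed subsets. In
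particular, an element which is small over $B$ is small over $P$. Put
$$
Y=\Spec P\setminus\pi(W\setminus V),\qquad G=\pi_*(N|_{\pi^{-1}Y}).
$$
By (H) we have $H^0(V,N)=H^0(Y,G)$ and $H^1(V,N)\subset H^1(Y,G)$.

The coherent sheaf $G$ is torsion free, because $N$ has no embedded points
and each component of $W$ dominates $\Spec P$. By (H), its local sections
extend uniquely across subsets of codimension $\geq 2$. So the map
$G\to G^{\vee\vee}$, an isomorphism in codimension one, is an isomorphism
(cf. \cite[Proposition 1.6]{Hr}). As $Y$ is quasi-affine, $G^\vee$ has a
presentation by free sheaves of finite rank. Dualizing it, we get
$$
0\to G\to\O_Y^a\to G'\to0,\qquad G'\subset\O_Y^b .
$$
Hence $H^0(Y,G)\subset P^a$ and $H^0(Y,G')\subset P^b$ are finitely
generated over $P$. In the exact sequence
$$
H^0(Y,G')\to H^1(Y,G)\stackrel{\theta}{\longrightarrow}H^1(Y,\O)^a
$$
the kernel of $\theta$ is therefore finitely generated, and it remains to
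consider $\theta(T_e(N))$. By Lemma \ref{poly}(ii) this module is killed by
$J=I^e\cap P$. If $J=P$, as happens for $e=0$, it is zero. Otherwise $J$
has height $\geq2$ and contains a regular sequence $x,y$. Then
$\theta(T_e(N))$ embeds in $(P/(x,y))^a$ by Lemma \ref{poly}(i).
$\square$

\subsection{An example.}

When $\codim Z_0=2$ an algebraization need not exist
\cite[Examples 2 and 3]{Ba1}. The example below, which is not needed for
the proofs, shows that it can exist although no $C_p$ is supported in
codimension $\geq 3$. This is the reason for the exponent $e$ in our
statements.

\medskip\noindent
\textbf{Example.} Let $A=k[[t]]$ and $X=\mathbb{P}^2_A$, with coordinates
$[x:y:z]$. Let $Z_0$ be the point $[0:0:1]$ of the closed fiber. On
$U=X\setminus Z_0$ the map
$$
(x,\ y,\ tz):\ \O^3\to\O(1)
$$
is surjective. Its kernel $F$ is a vector bundle, so $\F=\widehat F$ has an
algebraization. Work in the chart $z=1$. For $p\geq1$ the vector
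$(0,0,t^{p-1})$ belongs to $M_{p-1}$. A lift to $M_p$ would have the form
$(t^pf,\,t^pg,\,t^{p-1}+t^ph)$ with $f,g,h\in H^0(V,\O_{X_0})=k[x,y]$, and
would satisfy $xf+yg+1=0$. This is impossible. Thus for every $p\geq 1$
the support of $C_p$ is $Z_0$, which has codimension $2$.

\medskip\noindent
The proof of \cite[Proposition 7(i)]{Ba1} assumes that direct image
commutes with multiplication by the ideal of $X_0$. That fails here:
$(0,0,t^p)$ is a section of $tF_p$ which does not lie in $tM_p$. Theorem 6
of \cite{Ba1} does not depend on that proposition.

\subsection{The algebraization theorem.}

With $e=0$, the following statement contains \cite[Theorem 6]{Ba1}.

\begin{theorem}\label{vector}
Keep the assumptions of Section 2.1.
\begin{enumerate}
\item If $\codim Z_0\geq3$, then $\F$ has an algebraization.
\item If there is an $e\geq0$ such that $\I^eC_p$ is supported in
codimension $\geq3$ for all large $p$, then $\F$ has an algebraization.
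\item In both cases the system $\{(i_p)_*F_p\}$ is Mittag-Leffler, and
$\widehat{i}_*\F$ is coherent and equal to $\varprojlim\,(i_p)_*F_p$.
\end{enumerate}
\end{theorem}
\textit{Proof.} Since $C_p$ is supported on $Z_0$, part (i) is a case of
(ii), whose hypothesis we now assume. The equality in (iii) holds because
direct images commute with inverse limits. The other claims of (iii) can be
checked on a finite affine cover, so in Steps 1 and 2 we fix $W=\Spec B$.
The ring $B\otimes_K\gr A$ is noetherian.

\medskip\noindent
\textit{Step 1. The system $\{M_p\}$ is Mittag-Leffler.}

\noindent
Multiplication by $a\in\m^r$ induces maps $\mu_a:F_p\to F_{p+r}$. They send
the sequence \eqref{short} for $p$ to the one for $p+r$, and act on the
left term through the class $\bar a\in\gr_rA$. Hence
$$
\delta_{p+r}(\mu_as)=\bar a\,\delta_p(s),\qquad s\in M_{p-1}.
$$
By hypothesis, $\im\delta_p\subset T_e(F_0)\otimes_K\gr_pA$ for all $p$
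greater than some $p_0$. So $\bigoplus_{p>p_0}\im\delta_p$ is a graded
$B\otimes_K\gr A$-submodule of $T_e(F_0)\otimes_K\gr A$. By Proposition
\ref{finite} it is finitely generated, say in degrees $\leq c$, where
$c\geq p_0$.

Let $n\geq 0$, $p>n+c$ and $s\in M_{p-1}$. We can write
$$
\delta_p(s)=\sum_j\bar a_j\,\delta_{p_j}(s_j),\qquad
p_j\leq c,\quad a_j\in\m^{p-p_j},\quad s_j\in M_{p_j-1}.
$$
Then $s-\sum_j\mu_{a_j}s_j$ is killed by $\delta_p$, so it lifts to $M_p$.
It has the same image in $M_n$ as $s$, because all $a_j$ lie in
$\m^{n+1}$. Therefore the image of $M_p$ in $M_n$ is constant for
$p\geq n+c$.

\medskip\noindent
\textit{Step 2. If $\{M_p\}$ is Mittag-Leffler, then $\widehat{i}_*\F$ is
coherent on $W$.}

\noindent
The ring $R=\Gamma(W,\O_{\X})$ is noetherian and $\m$-adically complete.
Filter the $R$-module $M=\varprojlim M_p$ by the kernels $M^{(n)}$ of the
maps $M\to M_{n-1}$. By \eqref{long}, $\bigoplus_n M^{(n)}/M^{(n+1)}$ is a
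graded $B\otimes_K\gr A$-submodule of $M_0\otimes_K\gr A$. By Proposition
\ref{finite} it is generated by the classes of finitely many elements
$u_j\in M^{(n_j)}$. Let $b$ be an upper bound for the $n_j$. With the
convention $\m^r=A$ for $r\leq0$, we have
$$
M^{(n)}=\sum_j\m^{n-n_j}R\,u_j+M^{(n+1)}\qquad\text{for all } n\geq 0.
$$
Iterate this equality. The coefficients of the $u_j$ converge in $R$, and
$\bigcap_nM^{(n)}=0$, so $M^{(n)}=\sum_j\m^{n-n_j}R\,u_j$. Thus $M$ is
finitely generated, and $M^{(n+b)}\subset\m^nM$ for all $n$.

Now consider the natural maps
$$
\alpha_p:\ M/\m^{p+1}M\to M_p .
$$
Their kernels form an essentially zero system: each term receives the zero
map from some later term. This follows from the inclusion just proved. The
cokernels also form an essentially zero system, because in a Mittag-Leffler
sequence the stable image in $M_n$ is the image of $M$. Both properties
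survive localization at any $g\in R$, so
$$
\varprojlim\,(M/\m^{p+1}M)_g\ \simeq\ \varprojlim\,(M_p)_g .
$$
The left side is the module of sections over $D(g)\subset W$ of the
coherent formal sheaf associated with $M$. The right side is
$\Gamma(D(g),\widehat{i}_*\F)$. So these two sheaves are isomorphic, and
(iii) is proved.

\medskip\noindent
\textit{Step 3. If $\widehat{i}_*\F$ is coherent, then $\F$ has an
algebraization.}

\noindent
By (E), $\widehat{i}_*\F\simeq\widehat E$ for a coherent sheaf $E$ on $X$.
For $x\in U_0$ the map $\O_{X,x}\to\O_{\X,x}$ is faithfully flat and
$\widehat E_x$ is free, so $E_x$ is free. Let $U$ be the open set where $E$
is locally free, with $Z_0$ removed. Then $E|_U$ is an algebraization.
$\square$

\bigskip\noindent
The hypothesis of (ii) is also necessary.

\begin{prop}\label{converse}
If $\F$ has an algebraization $(U,F)$, then there is an $e$ such that
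$\I^eC_p=0$ for all $p$.
\end{prop}
\textit{Proof.} It is enough to check this on $W=W'\cap X_0$, for $W'$
affine and open in $X$. On the quasi-affine scheme $U\cap W'$ the bundle
$F^\vee$ is globally generated. This gives an exact sequence of vector
bundles $0\to F\to\O^a\to F'\to0$, which stays exact modulo every power of
$\m$.

By (H) and induction on $p$, we have $H^0(V,\O_{X_p})=H^0(W,\O_{X_p})$.
Since $W$ is affine, the maps $\delta_p$ of the trivial bundle vanish. By
naturality, those of $\F$ take values in $L\otimes_K\gr_pA$, where
$$
L=\ker\big(H^1(V,F_0)\to H^1(V,\O_{X_0})^a\big).
$$
This module is a quotient of $H^0(V,F'_0)$, so it is finitely generated by
Proposition \ref{finite}. It is supported on $Z_0$, and hence is killed by
a power of $I$. $\square$

\begin{cor}\label{conditions}
Each of the following properties of $\F$ implies the others.
\begin{enumerate}
\item For some $e$, the sheaf $\I^eC_p$ is supported in codimension $\geq3$
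for all large $p$.
\item The system $\{(i_p)_*F_p\}$ is Mittag-Leffler.
\item The sheaf $\widehat{i}_*\F$ is coherent.
\item $\F$ has an algebraization.
\end{enumerate}
\end{cor}
\textit{Proof.} Steps 1, 2 and 3 give
(i)$\,\Rightarrow\,$(ii)$\,\Rightarrow\,$(iii)$\,\Rightarrow\,$(iv).
Proposition \ref{converse} gives (iv)$\,\Rightarrow\,$(i). $\square$

\section{Principal bundles.}

Suppose now that $A$ is an algebra over a field $k$. Let $G\subset GL_n$ be
a closed algebraic subgroup over $k$ with reductive identity component.
Principal bundles are taken in the fppf topology, and algebraizations are
defined as before. The next result is \cite[Theorem 9]{Ba1}, with the
criterion of Corollary \ref{conditions}. The reduction to vector bundles is
the one given there. We include it to show that it needs nothing beyond
Section 2 and the affineness of $GL_n/G$.

\begin{theorem}\label{principal}
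A principal $G$-bundle $\mathcal P$ on $\U$ has an algebraization if and
only if its associated vector bundle of rank $n$ has one. In particular, it
always has one when $\codim Z_0\geq3$.
\end{theorem}
We first algebraize sections.

\begin{lemma}\label{section}
Let $N$ be a vector bundle on an open subset $U\subset X$ with
$U\cap X_0=U_0$. Every section $\widehat s$ of $\widehat N$ over $\U$ is
the completion of a section of $N$ over a neighborhood of $U_0$.
\end{lemma}
\textit{Proof.} Extend $N$ to a coherent sheaf $E'$ on $X$. By Corollary
\ref{conditions} and (E), $\widehat{i}_*\widehat N\simeq\widehat E$ for a
coherent sheaf $E$ on $X$. By (E) again, the restriction map
$\widehat{E'}\to\widehat{i}_*\widehat N$ and the section $\widehat s$ are
the completions of a map $\phi:E'\to E$ and a section $\sigma$ of $E$. By
faithful flatness $\phi$ is an isomorphism at the points of $U_0$, and
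hence on a neighborhood of $U_0$. The required section is
$\phi^{-1}\sigma$. $\square$

\bigskip\noindent
\textit{Proof of Theorem \ref{principal}.} An algebraization of
$\mathcal P$ induces one of the vector bundle. Conversely, let $(U,F)$
algebraize the vector bundle, and let $Q$ be the frame bundle of $F$. The
quotient $GL_n/G$ is affine \cite[Theorem 3.3]{Ha}, so it has an
equivariant closed embedding in a finite dimensional representation of
$GL_n$. Therefore $Q/G$ is a closed subscheme of a vector bundle $N$ on
$U$.

The reduction $\mathcal P$ of $\widehat Q$ to $G$ is given by a section of
$Q/G$ over $\U$. After shrinking $U$, Lemma \ref{section} makes this the
completion of a section $s$ of $N$. The closed subscheme $s^{-1}(Q/G)$
contains every $U_p$. By Krull's intersection theorem its ideal vanishes at
the points of $U_0$, so after shrinking $U$ once more, $s$ is a section of
$Q/G$. The pullback of $Q\to Q/G$ along $s$ is an algebraization of
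$\mathcal P$. The last assertion follows from Theorem \ref{vector}(i).
$\square$

\end{document}
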